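\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\car}{{\cal R}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\fnl}{f_{\rm NL}}

\begin{document}

\begin{center}
{\large\bf VIABLE INFLATION WITHOUT SLOW ROLL\\[1mm] IN PURE F(R) SUPERGRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct models of pure chiral $F(\car)$ supergravity that
inflate, generate the observed primordial spectrum, and end in a
supersymmetric Minkowski vacuum. They avoid the no-go theorem for slow roll,
because the scalar field rolls fast from a de Sitter maximum to a saddle. Our
simplest $F$ is an elementary function. It accommodates the measured amplitude
and tilt, and predicts local non-Gaussianity $\fnl\approx1.14$ with negligible
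tensor modes. The range of $\fnl$ available to this mechanism, over all $F$,
is exactly $\fnl>5/6$, and polynomials already cover that range.
\end{abstract}

\section{Introduction}

In the Starobinsky model \cite{star} the inflaton is a part of the
gravitational field. The most economical way of keeping that feature in
supergravity is to integrate a holomorphic function $F(\car)$ of the curvature
superfield over chiral superspace \cite{gk}. Ketov \cite{ketov} derived a
bosonic function $f(R)$ from a quadratic $F$ and found the inflaton potential
too steep. He left open whether a different $F$ could agree with observations.

Later work pointed to a negative answer. A cubic $F$ was proposed in
ref.~\cite{ks}, but Ferrara, Kallosh and Van Proeyen \cite{fkv} showed that the
full component action contains a propagating {\it complex} scalar, so that the
$f(R)$ description is only a truncation. The functions $\car+\car^n$ were found
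unsuitable for inflation in ref.~\cite{fkp}. Ketov and Terada \cite{kt}
concluded that pure $F(\car)$ supergravity is insufficient for Starobinsky
inflation. In fact, the theory is dual to one no-scale modulus, for which
slow-roll inflation without a strong tachyon is excluded whatever the
superpotential \cite{nogo,covi}. Accordingly, the published viable models use
further chiral multiplets \cite{two} or a modified K\"ahler potential
\cite{one}. We know of no published $F$ that yields the observed spectrum when
both real scalars are kept.

In this Letter we give such functions. Take any spectral index $0<n_s<1$,
outside a discrete set of resonant values, and any $\fnl>5/6$. We show that
there is an $F$, which can be chosen polynomial, with arbitrarily long
inflationary solutions that end in a supersymmetric Minkowski vacuum. Their
curvature perturbation has a power-law spectrum with that $n_s$, and local
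non-Gaussianity with that $\fnl$, as accurately as one wishes on a given band
of scales. The statements about the background are proved for the full
two-field equations. The perturbations are calculated at tree level with the
standard $\delta N$ formalism \cite{dn}.

The physical mechanism is due to Kadota and Stewart \cite{kadota}: a complex
modulus rolls fast \cite{linde} from a maximum, and the fluctuations of its
light component determine how long it later stays near a saddle. They used a
phenomenological potential, whose light direction comes from an approximate
$U(1)$ symmetry and loops of additional fields. The logarithmic form of
$\delta N$ near an unstable point is also familiar, see eg.\ ref.~\cite{pi}.
Here there are no additional fields, and one holomorphic function has to supply
the light direction, the orbit joining the two critical points, and the exit.
What is new is the proof that it can, together with the sharp bound on $\fnl$
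that supergravity imposes.

In sec.~2 we recall the bosonic action and its mass sum rule. Our model is
defined in sec.~3, and its inflationary solutions are constructed in sec.~4.
The comparison with observations is made in sec.~5. General and polynomial
functions $F$ are treated in sec.~6. We conclude in sec.~7.

\section{F(R) supergravity and its scalar masses}

We set the reduced Planck mass to one and use the signature $(-,+,+,+)$. The
action is
\be
S=\int d^4x\,d^2\theta\,{\cal E}\,F(\car)+{\rm H.c.}
\ee
Let $X$ be the leading component of $\car$. The complete bosonic Lagrangian,
with the auxiliary vector field eliminated, is eq.~(3.16) of ref.~\cite{fkv}.
After rescaling both $X$ and $F$ by a factor of 3, it reads
\be
e^{-1}L=\frac{\sigma}{2}R-\frac{3(\partial\im T)^2}{4\sigma}
+2\sigma|X|^2-3\re(\bar XF)~,\qquad T=F'(X)~,\quad\sigma=\re T~.
\ee
The Weyl transformation to the metric $\sigma g_{\mu\nu}$ gives
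\be\label{ein}
e^{-1}L=\frac12R-\frac{3|\partial T|^2}{4\sigma^2}-V~,\qquad
V=\frac{|X|^2}{\sigma}-\frac{3\re(\bar XW)}{\sigma^2}~,\qquad W=XT-F~.
\ee
This is ordinary supergravity with $K=-3\ln(T+\bar T)$ and superpotential
$\sqrt6\,W$. It is regular and ghost-free where $\sigma>0$ and $F''\neq0$. We
work in this frame from now on. The substitution $F(X)\to MF(X/M)$ merely
multiplies $V$ by $M^2$, so we put $M=1$ until sec.~5.

Let us introduce
\be
Y=\frac1{F''}~,\qquad D=X-\frac{3W}{2\sigma}~,\qquad
Z=Y-\frac{2X}{\sigma}+\frac{3W}{2\sigma^2}~.
\ee
Using $dW/dT=X$ and $dX/dT=Y$, we find
\begin{align}
V&=\frac{|D|^2}{\sigma}-\frac{9|W|^2}{4\sigma^3}~,\qquad
\partial_TV=\frac{Z\bar D}{\sigma}-\frac{3D\bar W}{2\sigma^3}~,\label{vt}\\
\partial_T\partial_{\bar T}V&=\frac{|Z|^2}{\sigma}-\frac{9|W|^2}{4\sigma^5}
-\frac{V}{2\sigma^2}~.\label{vtt}
\end{align}
At a critical point with $V=3H^2>0$ we have $D\neq0$, and therefore
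$|Z|=3|W|/(2\sigma^2)$. The first two terms in eq.~(\ref{vtt}) then cancel.
The field-space Laplacian is $\frac83\sigma^2\partial_T\partial_{\bar T}$, so
that for every $F$
\be\label{sum}
m_1^2+m_2^2=-4H^2~.
\ee
This is a special case of eq.~(2.14) of ref.~\cite{covi}. For example, the
quadratic function $F=X+X^2/2$ has a saddle at $X=1$ with $m_1^2=-20H^2$ and
$m_2^2=16H^2$.

A displacement with $m^2<0$ grows with the e-foldings number $N$ as
$e^{\alpha N}$, where
\be\label{expo}
\alpha(\alpha+3)=-m^2/H^2~,\qquad\alpha>0~.
\ee
Equation (\ref{sum}) thus allows one light scalar, with $\alpha\approx0$, only
if its partner has $\alpha\approx1$. That rules out a stable slow roll of the
light scalar. We let the partner drive inflation instead.

\section{Our model}

A quadratic $F$ corresponds to a constant $Y$. We take $Y$ to be cubic,
\be\label{Y}
Y(X)=2+\frac{2-b}{4}(X-1)+\frac{\lambda}{16\delta}(X-1)^2
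-\frac{b}{16\delta^2}(X-1)^3~,
\ee
with real parameters $\frac12<b<1$, $|\lambda|<1$ and a small $\delta>0$. The
integration constants are fixed by $F(0)=0$ and $F'(1)=1$. In terms of the
roots $X_j$ of $Y$, this means
\be\label{F}
F(\car)=f_1\car+\sum_{j=1}^3\frac{\car-X_j}{Y'(X_j)}
\ln\Big(1-\frac{\car}{X_j}\Big)~,\qquad f_1=1-\int_0^1\frac{dX}{Y}~.
\ee
The roots are $X_j\approx1+(32\delta^2/b)^{1/3}e^{2\pi ij/3}$. For small
$\delta$, the principal branches of the logarithms are therefore regular on the
real half-line $X\leq1$ and in a disc $|X-1|=O(\delta)$. We only need
neighbourhoods of those two regions. It is convenient to rewrite
eq.~(\ref{Y}) as
\be\label{Q}
Y=2+\delta\,Q'(w)~,\qquad X=1+2\delta w~,\qquad
Q(w)=\frac{2-b}{4}w^2+\frac{\lambda}{12}w^3-\frac b8w^4~.
\ee

Consider first the half-line $X\leq1$. For small $\delta$ we have there
\be\label{ineq}
Y\geq1+\frac{\delta|w|^3}{8}~,\qquad
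Y'\leq\frac{2-b}{4}+\frac{\lambda^2}{48b}<\frac12~.
\ee
The first inequality gives $0\leq1-T=\int_X^1dX/Y<5\delta^{2/3}$. Since
$W=\int_0^XX\,dX/Y$, it also gives $|W|\leq5\delta^{2/3}|X|$. Hence,
uniformly on the half-line,
\be\label{real}
D=X\,[1+O(\delta^{2/3})]~,\qquad V=X^2\,[1+O(\delta^{2/3})]~.
\ee
For real fields, the derivative in eq.~(\ref{vt}) factorizes,
\be\label{G}
\frac{dV}{d\sigma}=\frac{2DG}{T^2}~,\qquad G=YT-2X~,\qquad
\frac{dG}{dX}=Y'T-1<-\frac12~.
\ee
As $G(1)=0$, the point $X=1$ is critical, and $G>0$ for $X<1$. The only other
critical point on the half-line is thus $X=0$. There $W=D=0$, so it is a
supersymmetric Minkowski vacuum. Both scalars have the positive mass squared
\be\label{mass}
m^2=\frac43f_1Y(0)^2\approx\frac43\Big(\frac{b}{16\delta^2}\Big)^2~.
\ee

Consider next the disc. We put $T=1+\delta z$ with $z=x+iy$ bounded. The
relation $dX/dT=Y$ becomes $dw/dz=1+\frac12\delta Q'(w)$, whence
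\be
X=1+2\delta z+\delta^2Q(z)+O(\delta^3)~,\qquad
W=W_1+\delta z+\delta^2z^2+O(\delta^3)~.
\ee
Here $W_1=O(\delta^{2/3})$ is the value of $W$ at $X=1$. Up to $O(\delta^3)$,
the pieces of the potential (\ref{ein}) are
\begin{align}
|X|^2/\sigma&=1+3\delta x+\delta^2(x^2+4y^2+2\re Q)~,\nonumber\\
\re[\bar X(W-W_1)]/\sigma^2&=\delta x+\delta^2(x^2+y^2)~,\\
(\re X)/\sigma^2&=1+\delta^2(\re Q-x^2)~.\nonumber
\end{align}
The linear terms cancel in $V$, and we obtain
\be\label{plateau}
V=1-3W_1+\delta^2\Big[\frac12U-3W_1(\re Q-x^2)\Big]+O(\delta^3)~,
\ee
where
\be\label{U}
U=-4x^2+2y^2+4\re Q=-(2+b)x^2+by^2+\frac\lambda3\re z^3-\frac b2\re z^4~.
\ee
These estimates remain valid after differentiation with respect to $x$, $y$,
$b$ and $\lambda$. For $W_1$ this is so because $\partial_bY/Y$ and
$\partial_\lambda Y/Y$ are bounded, by eq.~(\ref{ineq}).

\section{Inflationary solutions}

Let dots denote $d/dN$. In a spatially flat universe the exact field equation
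is
\be
\ddot z-\frac{\delta\dot z^2}{\sigma}+(3-\varepsilon)\Big[\dot z
+\frac{2\sigma^2}{3\delta^2}(\partial_x+i\partial_y)\ln V\Big]=0~,\qquad
\varepsilon=-\frac{\dot H}{H}=\frac{3\delta^2|\dot z|^2}{4\sigma^2}~.
\ee
On bounded sets of the four-dimensional phase space we have
$\varepsilon=O(\delta^2)$, so the universe inflates, and
\be\label{lim}
\ddot z+3\dot z+(\partial_x+i\partial_y)U=O(\delta^{2/3})~.
\ee

\subsection{The orbit from the maximum to the saddle}

We begin with the limit $\delta=0$ and with $\lambda=0$. The potential
(\ref{U}) then has a maximum $P$ at $z=i$ and a saddle $S$ at $z=0$. Let
$\kappa$ and $\nu$ be the exponents (\ref{expo}) at $P$, in the $y$ and $x$
directions respectively. Let $s$ be the exponent at $S$, whose unstable
direction is $x$. They satisfy
\be\label{exps}
\kappa(\kappa+3)=4b~,\qquad\nu(\nu+3)=4(1-b)\equiv\mu~,\qquad s(s+3)=4+2b~,
\ee
so that $\kappa>\nu>0$. Both critical points are hyperbolic, and they persist
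for small $\delta$ and $\lambda$. We keep the same names for them and for their
exact exponents.

Let $\Gamma$ be the branch of the strong unstable manifold of $P$ that points
towards $S$. This is the orbit that leaves $P$ as $e^{\kappa N}$, with no
admixture of $e^{\nu N}$. For $\delta=\lambda=0$ it lies on the axis $x=0$ and
obeys
\be
\ddot y+3\dot y+2by(1-y^2)=0~,\qquad y(-\infty)=1~.
\ee
The energy $\frac12\dot y^2+U(0,y)$ decreases, so $|y|<1$ and $y\to0$. Thus
$\Gamma$ ends at $S$. In the limit $b\to1$ the solution is simply
$y=1/(1+e^N)$.

For $\delta>0$ the symmetry $x\to-x$ is broken, and $\Gamma$ in general misses
$S$. We now show that $\lambda$ can restore the connection. Transverse
variations of $\Gamma$ are governed by the operator
\be\label{L}
{\cal L}=\frac{d^2}{dN^2}+3\frac{d}{dN}-g~,\qquad
g(y)=-U_{xx}(0,y)=\mu+6b(1-y^2)\geq\mu>0~.
\ee
Let $\psi$ solve ${\cal L}\psi=0$ with $\psi\sim e^{-(3+s)N}$ at $N\to+\infty$.
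Integrating $\frac{d}{dN}(e^{3N}\dot\psi)=e^{3N}g\psi$ backwards shows that
$\psi>0$ and $\dot\psi<0$ for all $N$. It follows that
$\psi\sim Be^{-(3+\nu)N}$ at $N\to-\infty$, with $B>0$. For any function
$\chi(N)$, the Wronskian $J=e^{3N}(\psi\dot\chi-\dot\psi\chi)$ satisfies
\be\label{wr}
\dot J=e^{3N}\psi\,{\cal L}\chi~.
\ee
For the two solutions considered below, $J(+\infty)=(3+2s)A$, where $A$ is the
coefficient of the growing mode $e^{sN}$ in $\chi$.

The first solution is the light mode, with ${\cal L}\chi=0$ and
$\chi\sim e^{\nu N}$ at $N\to-\infty$. Its Wronskian is constant, so that
\be\label{A0}
(3+2s)A=(3+2\nu)B>0~.
\ee
The light mode at $P$ therefore does excite the unstable mode at $S$.

The second solution comes from $x_1=\partial x/\partial\lambda$ along $\Gamma$.
It satisfies ${\cal L}x_1=y^2$ and $x_1=-1/\mu+O(e^{\kappa N})$ at
$N\to-\infty$, where the constant is the displacement of $P$. For
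$\chi=x_1+1/\mu$ we have $J=O(e^{(\kappa-\nu)N})\to0$ at $N\to-\infty$.
Equation (\ref{wr}) then gives
\be\label{A1}
(3+2s)A=\int_{-\infty}^{\infty}e^{3N}\psi\,\Big(y^2-\frac g\mu\Big)\,dN<0~,
\ee
because $y^2<1\leq g/\mu$.

Choose a local coordinate $u$ near $S$ whose zero set is the three-dimensional
stable manifold. Let $d$ be the value of $u$ where $\Gamma$ enters a fixed small
neighbourhood of $S$, so that $\Gamma$ ends at $S$ when $d=0$. Consider the map
$(b,\lambda)\mapsto(\nu,d)$ at $\delta=\lambda=0$. We have $\partial_b\nu\neq0$
by eq.~(\ref{exps}), and $\partial_bd=0$ by symmetry. We also have
$\partial_\lambda d\neq0$, since otherwise $x_1$ would decay at $N\to+\infty$,
contrary to eq.~(\ref{A1}). The Jacobian is thus invertible.

By eq.~(\ref{lim}) and the smooth dependence of invariant manifolds on the
vector field, the map at $\delta>0$ tends to this one in $C^1$ as $\delta\to0$.
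The inverse function theorem now yields the following statement.
{\it For every $0<\nu<\frac12$ and every sufficiently small $\delta$, there are
$b$ and $\lambda$ for which the light exponent at $P$ equals $\nu$ and the
exact orbit $\Gamma$ ends at $S$.} The transversality (\ref{A0}) persists by
continuity. We fix these values of $b$ and $\lambda$.

The terms with $W_1$ in eq.~(\ref{plateau}) do not change the form of the
limiting equation. They replace $2+b$ by $(2+b)(1-\frac32W_1)/(1-3W_1)$ in the
quadratic part of $U$, and the rest is absorbed by rescaling $z$ and $\lambda$.
The relation between the exponents in eq.~(\ref{exps}) is therefore accurate to
$O(\delta)$,
\be\label{snu}
s(s+3)=6-\frac12\nu(\nu+3)+O(\delta)~.
\ee

\subsection{The exit}

Since $F$ has real coefficients, the unstable manifold of $S$ lies exactly on
the real axis. We follow its branch with $X<1$, which we label by $u>0$. By
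eq.~(\ref{G}), the field rolls monotonically to $X=0$. It covers a canonical
distance $\Delta\phi=O(\delta^{2/3})$, while the energy density obeys
$|d\ln\rho/d\phi|=\sqrt{2\varepsilon}\leq\sqrt6$. Hence $\rho$ is almost
constant during the descent. By eq.~(\ref{real}), $\varepsilon=3(1-V/\rho)$
reaches one at $X\approx\sqrt{2/3}$, where inflation ends. We denote the
density at that moment by $\rho_e$.

Afterwards $\rho$ keeps decreasing and stays below $V(S)$. The field is confined
to a compact part of the half-line $X<1$, on which $V\geq0$ and $X=0$ is the
only critical point. By LaSalle's invariance principle it converges to the
Minkowski vacuum. That vacuum is a strict local minimum in both field
directions, so all sufficiently close complex trajectories converge to it as
well.

\subsection{The number of e-foldings}

The two remaining exponents at $P$ are $-3-\kappa$ and $-3-\nu$. Solutions
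near $P$ therefore quickly approach its two-dimensional unstable manifold. We
assume that $\kappa/\nu$ is not an integer. By eq.~(\ref{sum}), this excludes
only a discrete set of $\nu$. Poincar\'e's linearization theorem \cite{arnold}
then provides analytic coordinates on the unstable manifold such that
\be
\dot p=\kappa p~,\qquad\dot q=\nu q~.
\ee
We normalize them so that, to first order, the canonical displacements from $P$
along the two mass eigenvectors are $\ell p$ and $\ell q$, with
$\ell=\sqrt{3/2}\,\delta$. The orbit $\Gamma$ is given by $q=0$, $p>0$.

A solution starting at $(p,q)$ reaches a fixed small value $p_0$ after
$\kappa^{-1}\ln(p_0/p)$ e-folds. Its second coordinate is then
\be
q_0=q\,(p_0/p)^{\nu/\kappa}~.
\ee
A fixed number of e-folds later it is near $S$, with $u=cq_0+O(q_0^2)$. We have
$c\neq0$ by eq.~(\ref{A0}), and we choose the sign of $q$ so that $c>0$.

To follow the passage by the saddle, we choose analytic coordinates $(u,v)$,
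with $v\in\mathbb R^3$, in which the unstable manifold is $v=0$ and the flow on
it is linear. Then
\be
\dot u=u\,[s+j(u,v)]~,\qquad\dot v=\Lambda(u,v)\,v~,\qquad j(u,0)=0~.
\ee
In a small complex ball and a suitable norm, the $v$-equation is contracting at
some rate $\gamma$, with $0<\gamma<s$. We count $N$ from the entry into the
ball and write $(0,v_\Gamma(N))$ for $\Gamma$. Let $q_0/\bar q$ range over a
small fixed complex disc about 1, with real $\bar q\to0^+$. We evolve for the
time $\tau=s^{-1}\ln(\eta/\bar q)$, where $\eta$ is small and fixed. Since
$j=O(|v|)$, Gronwall's inequality gives in turn
\be
|v|\leq|v(0)|e^{-\gamma N}~,\qquad|u|\leq C\bar q\,e^{sN}\leq C\eta~,\qquad
|v-v_\Gamma|\leq C\bar q\,e^{(s-\gamma)N}~.
\ee
In particular, the solution stays in the ball. Moreover,
$j(u,v)-j(0,v_\Gamma)=O(|u||v|+|v-v_\Gamma|)$. Hence $\int_0^\tau j\,dN$ differs
from the constant $\int_0^\infty j(0,v_\Gamma)\,dN$ by $O(e^{-\gamma\tau})$, and
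\be\label{pass}
u(\tau)={\rm const}\cdot\frac{q_0}{\bar q}\,\big[1+O(\bar q^{\,\gamma/s})\big]~,
\qquad v(\tau)=O(\bar q^{\,\gamma/s})~.
\ee
The exit orbit crosses the surface $\rho=\rho_e$ transversally. The number of
e-folds remaining until that surface is thus analytic in $(u,v)$, and at $v=0$
it equals ${\rm const}-s^{-1}\ln u$. Adding up all stages, we arrive at
\be\label{N}
N(p,q)=-\frac1s\ln q-\beta\ln p+N_0+O(q_0^{\gamma/s})~,\qquad
\beta=\frac{s-\nu}{s\kappa}~.
\ee
The remainder is holomorphic in the disc. By Cauchy's estimates, its derivatives
with respect to $\ln p$ and $\ln q$ are also $O(q_0^{\gamma/s})$. Inflation
lasts arbitrarily long, and still ends in the vacuum, as $p,q_0\to0^+$.

The constant $N_0$ stays bounded as $\delta\to0$. This needs checking only on
the exit branch. There eqs.~(\ref{Q}), (\ref{ineq}) and (\ref{G}) give
$G\geq{\rm const}\cdot\delta|w|^3$ and $|x|\leq2|w|$. As long as
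$\varepsilon\leq1$, the increasing variable $\xi=-\delta^{-1}\ln T$ thus obeys
$\ddot\xi+3\dot\xi\geq{\rm const}\cdot\xi^3$, with a positive constant
independent of $\delta$. Starting from $\xi$ of order one, this can hold only
for a bounded number of e-folds.

\section{Our model vs. CMB observations}

We restore the scale $M$, so that $H\approx M/\sqrt3$ is a free parameter. We
let the observable modes leave the Hubble radius while $0<q\ll p\ll1$. The
background is then de Sitter space at a critical point of $V$. The two
fluctuations decouple from each other and from the metric, up to terms that
vanish with $p$.

In the Bunch--Davies vacuum, a canonical field with exponent $\alpha$ has the
super-Hubble spectrum
\be
{\cal P}=\Big(\frac{H}{2\pi}\Big)^2C_\alpha^2\Big(\frac{k}{aH}\Big)^{-2\alpha}~,
\qquad C_\alpha=2^\alpha\,\frac{\Gamma(\alpha+3/2)}{\Gamma(3/2)}~.
\ee
The ratios $\delta p/p$ and $\delta q/q$ therefore freeze out as independent
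Gaussian fields. The $\delta N$ formula \cite{dn} does not require slow roll.
Together with eq.~(\ref{N}), it gives the curvature perturbation at the end of
inflation,
\be\label{zeta}
\zeta=-\frac1s\ln\Big(1+\frac{\delta q}{q}\Big)
-\beta\ln\Big(1+\frac{\delta p}{p}\Big)~.
\ee
By eq.~(\ref{pass}), all trajectories have by then merged with the single exit
orbit, up to $O(q_0^{\gamma/s})$. The perturbation is thus adiabatic, and we
make the usual assumption that reheating preserves it.

Let $p_k\propto k^\kappa$ and $q_k\propto k^\nu$ be the background values at
$k=aH$. The spectrum is
\be\label{spec}
{\cal P}_\zeta(k)=h^2\left[\frac{C_\nu^2}{s^2q_k^2}
+\frac{\beta^2C_\kappa^2}{p_k^2}\right]~,\qquad h=\frac{H}{2\pi\ell}~.
\ee
We have neglected gradient terms, the mixing of the two modes, and the remainder
in eq.~(\ref{N}). All of them vanish as positive powers of $p_k$ when
$p_k,q_k\to0$ at a fixed ratio. The second term in eq.~(\ref{spec}) is the steep
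spectrum of single-field fast roll, and it is negligible for $q_k\ll p_k$. What
remains is a pure power law,
\be\label{ns}
n_s=1-2\nu~,\qquad\frac{dn_s}{d\ln k}=0~.
\ee

In terms of the Gaussian field $\zeta_g=-\delta q/(sq)$, eq.~(\ref{zeta})
becomes $\zeta=\zeta_g+\frac12s\zeta_g^2+\frac13s^2\zeta_g^3+\ldots$ The local
non-Gaussianity parameters are therefore
\be\label{fnl}
\fnl=\frac56\,s~,\qquad g_{\rm NL}=\frac{25}{27}\,s^2=\frac43\fnl^2~.
\ee
The cubic couplings at $P$ are of order $H^2/\ell$. They give $\delta q$ an
intrinsic non-Gaussian part of order $h^2$, which changes $\fnl$ only by
$O(q_k)$, up to logarithms. With eq.~(\ref{snu}), the model (\ref{F}) predicts
\be\label{pred}
\fnl=\frac5{12}\Big(\sqrt{33-2\nu(\nu+3)}-3\Big)+O(\delta)~.
\ee

Planck finds ${\cal P}_\zeta=2.1\cdot10^{-9}$ at $k_*=0.05\,{\rm Mpc}^{-1}$,
$n_s=0.965\pm0.004$ and $\fnl=-0.9\pm5.1$ \cite{planck}. Adding the ACT and
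DESI data gives $n_s=0.974\pm0.003$ \cite{act}. The tensor-to-scalar ratio is
bounded by $r<0.036$ \cite{bk}. Either value of $n_s$ can be matched by a
choice of $b$. For $n_s=0.970$ we get
\be
\nu=0.015~,\quad\kappa=0.991~,\quad s=1.368~,\quad\beta=0.998~,\quad\fnl=1.14~.
\ee

As an illustration, take $\delta=10^{-4}$, with $p_*=10^{-7}$ and $q_*=10^{-11}$
at $k=k_*$. The ratio of the second term in eq.~(\ref{spec}) to the first is
then $1.6\cdot10^{-7}(k/k_*)^{-1.95}$. It is below one percent for
$k>2\cdot10^{-4}\,{\rm Mpc}^{-1}$, while $p_k<10^{-4}$ up to
$k=50\,{\rm Mpc}^{-1}$. The power law thus covers the scales probed by the CMB
and by large-scale structure. The measured amplitude fixes
$h=6.2\cdot10^{-16}$. This is much smaller than $q_*$, so quantum diffusion of
the background is negligible. It follows that
\be
H\approx1.2~{\rm GeV}~,\quad V^{1/4}\approx2\cdot10^9~{\rm GeV}~,\quad
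r=\frac{2H^2}{\pi^2{\cal P}_\zeta}\approx2\cdot10^{-29}~,
\ee
and the vacuum mass (\ref{mass}) is $m\approx1.4\cdot10^7$~GeV.

Equation (\ref{N}) gives $N_*=34.6+N_0$. For matter-like expansion before
reheating, the standard matching condition \cite{planck} requires
\be
N_*\approx61.5+\frac16\ln V+\frac13\ln T_{\rm rh}
\approx33.5+\frac13\ln\frac{T_{\rm rh}}{1~{\rm GeV}}~.
\ee
This ranges from 32 to 40 for $10~{\rm MeV}<T_{\rm rh}<10^9~{\rm GeV}$. Decays
of gravitational strength would give $T_{\rm rh}\sim0.1\,m^{3/2}$, which is a
few GeV. Any remaining mismatch, including $N_0$, is removed by multiplying
$p_*$, $q_*$ and $H$ by a common factor. That leaves the spectrum (\ref{spec})
unchanged and moves the two expressions for $N_*$ in opposite directions.

\section{Other functions F}

Our treatment of the passage by the saddle did not use the form of $F$.
Equation (\ref{fnl}) holds whenever $\zeta$ is generated in this way, that is,
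by a Gaussian fluctuation of the small distance from the stable manifold of a
non-degenerate de Sitter saddle. At such a saddle one mass squared is positive.
The sum rule (\ref{sum}) then implies $s(s+3)>4$, or $s>1$. Hence, for every $F$,
\be\label{bound}
\fnl>\frac56~.
\ee

Conversely, every value allowed by eq.~(\ref{bound}) occurs. Given $s>1$ and
$0<\nu<\frac12$, we put $\Sigma=s(s+3)$ and $\mu=\nu(\nu+3)$, and define
\be
g(y)=\mu+(\Sigma-\mu)\,\omega(y)~,\qquad
\omega(y)=\vartheta(1-y^2)^n+(1-\vartheta)(1-y^{2n})~,
\ee
with odd $n\geq3$. We require $\int_0^1g\,dy=4$, which means
\be\label{I}
\int_0^1\omega\,dy=\frac{4-\mu}{\Sigma-\mu}~.
\ee
The right-hand side lies between 0 and 1. The left-hand side is linear in
$\vartheta$ and tends to $1-\vartheta$ as $n\to\infty$. So there is a solution
$0<\vartheta<1$ for large $n$. We now replace $Q$ in eq.~(\ref{Q}) by the
polynomial with
\be
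Q''(w)=2-\frac14g(iw)+\frac\lambda2w~,\qquad Q(0)=Q'(0)=0~.
\ee

For real $w$ we have $g(iw)\geq\Sigma+(\Sigma-\mu)w^{2n}$, with $\Sigma>4$. For
small $\lambda$ and $\delta$ it follows that $Y'<\frac12$ and
$Y\geq1+{\rm const}\cdot\delta|w|^{2n+1}$ on $X\leq1$. These inequalities
replace eq.~(\ref{ineq}), and they give $1-T=O(\delta^{2n/(2n+1)})$. The
analysis of the real axis and of the exit is unchanged.

On the imaginary axis, at $\lambda=0$, the potential $U=-4x^2+2y^2+4\re Q$ has
$U_{xx}=-g$ and $U_y=\int_0^y(g-4)\,dy$. The latter is strictly concave on
$[0,1]$ and vanishes at both ends, so it is positive in between. Thus $\Gamma$
again runs from $z=i$ to $z=0$. Since $g\geq\mu$ on $[-1,1]$, eqs.~(\ref{A0})
and (\ref{A1}) still hold. We take $(\mu,\vartheta,\lambda)$ as the parameters,
with $\Sigma$ determined by eq.~(\ref{I}). The map to $(\nu,s,d)$ has
$\partial_\vartheta\nu=\partial_\mu d=\partial_\vartheta d=0$, so its Jacobian
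is $\partial_\mu\nu\,\partial_\vartheta s\,\partial_\lambda d\neq0$. For small
$\delta$ we can therefore prescribe $\nu$ and $s$ exactly while keeping $d=0$.
Equations (\ref{ns}) and (\ref{fnl}) follow as before.

Finally, $F$ can be made polynomial. Fix $\delta$ and one of the solutions just
found. The relevant trajectories lie inside a compact set formed by a disc about
$X=1$ and a thin neighbourhood of the segment $[-2,1]$. Its complement is
connected, and $F$ is holomorphic near it. By Runge's theorem, $F$ and its three
derivatives with respect to the parameters are uniform limits of polynomials on
that set. The polynomials can be chosen real and vanishing at $X=0$.

Adding linear combinations of the last three approximants to the first gives a
three-parameter family of polynomials. The numbers $(\nu,s,d)$ depend smoothly
on $F$ in the uniform norm, and the Jacobian is invertible. Hence a good enough
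family contains a member with the same $\nu$ and $s$ and with $d=0$. The
condition $F(0)=0$ preserves the supersymmetric Minkowski vacuum. The exit is
preserved too, because the two critical points on the real segment are
non-degenerate and there are no others.

\section{Conclusion}

Pure chiral $F(\car)$ supergravity can reproduce the observed primordial
perturbations. The function (\ref{F}) does so with the spectrum (\ref{spec}) and
the prediction (\ref{pred}), and its inflation ends in a supersymmetric
Minkowski vacuum. Agreement with observations, as hoped for in
ref.~\cite{ketov}, is therefore possible once slow roll is given up. The sum
rule that obstructs slow roll reappears as the sharp bound (\ref{bound}). A
measurement of $\fnl<5/6$ would exclude this mechanism for every $F$. We have
not classified other ways of inflating without slow roll.

The models are fine-tuned. Our formulas require $\lambda$ to be adjusted so
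that $|d|\ll q_*$, and no symmetry enforces that. The amplitude of the
perturbations depends on the initial value of $q$, which we have chosen and not
explained. The existence proof holds for sufficiently small $\delta$. We have
not computed the threshold, and the numbers in sec.~5 are leading-order values.
We control the potential only near the trajectory. Reheating and low-energy
supersymmetry breaking require couplings to matter, which remain to be studied.

\end{document}
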